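# An exact rainbow Hajnal–Szemerédi theorem for large cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every sufficiently large $r$ and all large $n$ divisible by $r$, we determine exactly the minimum color degree that forces an $n$-vertex edge-colored graph to have a vertex partition into rainbow copies of $K_r$. The condition is
$$\delta^c(G)>\Big(1-\frac1{2r-3}\Big)\Big(n-\frac12\Big).$$
The best previous lower and upper bounds, due to Lo and Williams, were roughly $(1-1/r)n$ and $(1-1/(2r^2))n$. We also improve both of their bounds for every $r\ge5$.

## 1. Introduction

In an edge-colored graph $G$, the *color degree* $d^c(v)$ is the number of colors on the edges at $v$, and $\delta^c(G)=\min_v d^c(v)$. A subgraph is *rainbow* if its edges have distinct colors.

H. Li [7] proved that $\delta^c(G)>n/2$ forces a rainbow triangle in an $n$-vertex graph. Czygrinow, Molla and Nagle [3] proved the analogue of Turán's theorem: for large $n$, the condition $\delta^c(G)>(1-\frac1{r-1})n$ forces a rainbow $K_r$.

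The spanning counterpart of Turán's theorem is the Hajnal–Szemerédi theorem [4]: if $r\mid n$, then minimum degree $(1-1/r)n$ forces a vertex partition into copies of $K_r$. A *perfect rainbow $K_r$-tiling* is a partition of $V(G)$ into rainbow copies of $K_r$, where different copies may share colors. Lo and Williams [9] showed that, for $r\ge5$, the color degree threshold for such a tiling lies between
$$\Big(1-\frac{r-1}{r^2-2}-o(1)\Big)n\qquad\text{and}\qquad\Big(1-\frac1{r(2r-3)}+o(1)\Big)n .$$
Their lower bound also holds for $r=3,4$, where their upper bounds are $(5/6+o(1))n$ and about $0.91n$.

Our main result determines the threshold exactly for all large $r$.

**Theorem 1.** *There is an $r_0$ such that the following holds for every $r\ge r_0$ and every sufficiently large $n$ divisible by $r$. If $G$ is an $n$-vertex edge-colored graph with*
$$\delta^c(G)>\frac{(r-2)(2n-1)}{2r-3},\tag{1}$$
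*then $G$ has a perfect rainbow $K_r$-tiling.*

The next proposition shows that this is best possible for every such $n$.

**Proposition 2.** *Let $r\ge3$ and let $n$ be sufficiently large. Under (1), every vertex of $G$ lies in a rainbow $K_r$. There is an $n$-vertex edge-colored graph with minimum color degree $\big\lfloor\frac{(r-2)(2n-1)}{2r-3}\big\rfloor$ in which some vertex lies in no rainbow $K_r$.*

For triangles, the bound $(2n-1)/3$ for covering a vertex appears in [2]. Proposition 2 improves the tiling lower bound of [9] for every $r\ge4$.

Some restriction on $r$ in Theorem 1 is necessary, since for $r=3$ the construction in [9] has color degree $5n/7-1$. We do not compute $r_0$, and the exact threshold for small $r$ remains open. However, a short version of our argument improves the upper bound of [9] for every $r\ge5$.

**Theorem 3.** *Let $r\ge3$ and $\varepsilon>0$. If $n$ is large and divisible by $r$, then $\delta^c(G)\ge(1-\frac1{5r}+\varepsilon)n$ forces a perfect rainbow $K_r$-tiling.*

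**Method.** Following [3, 9], we encode the coloring by a digraph. As in [9], we then use absorption and linear programming duality. The difficulty is that the color degree controls only the out-degrees of this digraph.

The main new ingredient is a fractional tiling theorem, proved in Section 4. We move a counterexample to the boundary of the cone of tileable weightings, where a perfect fractional tiling and a dual certificate exist simultaneously. We then cut the certificate at a suitable level and find a tile whose part above that level can be improved and then completed. Section 5 rounds the fractional tiling. Section 6 obtains the exact bound by first covering the vertices of very large in-degree.

## 2. Covering one vertex

**Lemma 4.** *Let $r\ge3$, let $G$ be an edge-colored graph, and let $u$ be joined to a set $T$ by edges of distinct colors. Let $\bar d$ be the average of $|V(G)|-d^c(t)$ over $t\in T$. If $|T|$ is large in terms of $r$ and $|T|>(r-2)(2\bar d-1)$, then $u$ lies in a rainbow $K_r$.*

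*Proof.* At each $t\in T$, choose one edge of each color present at $t$, including the edge $tu$. Let $J$ be the graph on $T$ formed by the edges chosen at both ends. The number of non-edges of $J$ is at most
$$|T|(\bar d-1)<\frac{|T|}2\Big(\frac{|T|}{r-2}-1\Big).$$
So $J$ has more edges than the $(r-2)$-partite Turán graph.

Simonovits [11] proved that if $\chi(F)=s+1$ and deleting some edge lowers $\chi(F)$, then every large graph with more edges than the $s$-partite Turán graph contains $F$. Hence $J$ contains the complete $(r-1)$-partite graph with parts of sizes $1,1,r^3,\dots,r^3$. (For $r=3$ this is just an edge.)

Together with $u$, this gives a properly colored complete $r$-partite graph. Its three singleton parts form a rainbow triangle. Add one vertex from each remaining part in turn. When the current rainbow clique has $j$ vertices, at most $j\binom j2<r^3$ candidates would repeat a color, so the process succeeds. ∎

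*Proof of Proposition 2.* With $d=n-\delta^c(G)$, condition (1) is equivalent to
$$n-d>(r-2)(2d-1).\tag{2}$$
So the first assertion follows from Lemma 4.

For the second, let $d=\lceil\frac{n+r-2}{2r-3}\rceil$. Then $n-d$ is the required color degree, and $n-d\le(r-2)(2d-1)$. Take a vertex $u$ and a set $T$ of $n-d$ other vertices. Split $T$ into $r-2$ parts of size at most $2d-1$, and put on each part a tournament with all in-degrees at most $d-1$.

As in [3], give an edge directed from $s$ to $t$ the color $t$. Join $u$ exactly to $T$, giving $ut$ the color $t$. Join all remaining pairs not containing $u$, using distinct new colors.

The vertex $u$ has color degree $n-d$, and every other vertex has color degree at least $n-d$. A $K_r$ through $u$ contains two vertices of one part, say with their edge directed from $s$ to $t$. Then $st$ and $ut$ have the same color. ∎

## 3. Good sets in weighted digraphs

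All digraphs from now on are finite, may contain 2-cycles, and **have a loop at every vertex**. Thus $N^+(v)$, $N^-(v)$ and $N(v)=N^+(v)\cup N^-(v)$ all contain $v$. The neighborhood of a set is the union of the neighborhoods of its elements. For a function $f$ on vertices, write $f(X)=\sum_{v\in X}f(v)$.

A set is *independent* if it spans only loops. It is *good* if, ignoring loops, it spans no 2-cycle and each of its vertices has at most one out-neighbor in it. Subsets of good sets are good. Good $r$-sets are the complements of the digraphs used as tiles in [9].

A vertex $t$ is *free* for a good set $Q$ if it has no in-neighbor and at most one out-neighbor in $Q$. In particular, $t\notin Q$. Adding to $Q$ any independent set of free vertices gives a good set. If $t$ is not free for $Q$, then
$$|Q\cap N^-(t)|+\tfrac12|Q\cap N^+(t)|\ge1.\tag{3}$$

A *weighted digraph* is a digraph on $V$ together with a function $w:V\to\mathbb R_{>0}$ such that $w(N^+(v))\le1$ for every $v$. We call $w(X)$ the *mass* of $X$, and put
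$$e(X,Y)=\sum_{u\in X,\ v\in Y,\ u\to v}w(u)w(v),\qquad e(X)=e(X,X).$$
Note that $e(X,V)\le w(X)$.

Our first lemma uses the Motzkin–Straus method [10].

**Lemma 5.** *Let $\emptyset\ne T\subseteq V$, let $q:T\to\mathbb R_{>0}$, and put $d_T(t)=w(N^+(t)\cap T)$. Some independent set $I\subseteq T$ satisfies*
$$q(I)\ge\frac{w(T)^2}{2\sum_{t\in T}w(t)d_T(t)/q(t)}.$$
*In particular, $T$ contains an independent set of size at least $w(T)^2/(2e(T))\ge w(T)/2$.*

*Proof.* Put $M_{st}=1/\max\{q(s),q(t)\}$ if $s\in N(t)$, and $M_{st}=0$ otherwise. Let $\mu$ minimize $\sum_{s,t}M_{st}\mu(s)\mu(t)$ over probability distributions on $T$, and let $\theta$ be the minimum. Comparison with $w/w(T)$ gives
$$\theta\le \frac{2}{w(T)^2}\sum_{t\in T}\frac{w(t)d_T(t)}{q(t)}.$$
By minimality, $\sum_sM_{st}\mu(s)=\theta$ for every $t$ in the support of $\mu$.

Repeatedly choose a remaining vertex $t$ of the support with $q(t)$ largest, and delete $N(t)$. This step deletes $\mu$-measure at most $\theta q(t)$. So the chosen vertices form an independent set $I$ with $\theta q(I)\ge1$. ∎

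**Lemma 6.** *Let $Q$ be good and let $F$ be a set of vertices free for $Q$. For $i=0,1$, let $F_i$ consist of the vertices of $F$ with exactly $i$ out-neighbors in $Q$. Then $Q$ can be extended to a good set by adding at least $\frac34w(F_0)+\frac12w(F_1)$ vertices of $F$.*

*Proof.* Put $p=1$ on $F_0$ and $p=2$ on $F_1$, and let $\Phi=3w(F_0)+2w(F_1)$. Add a vertex $t\in F$ to $Q$, discard the vertices that are no longer free, and update $F_0$ and $F_1$. This decreases $\Phi$ by at most
$$L(t)=\sum_{v\in F\cap N^+(t)}w(v)(4-p(v))+\sum_{v\in F\cap N^-(t)}w(v)p(v).$$
An arc $u\to v$ inside $F$ contributes $4w(u)w(v)p(u)$ to $\sum_{t\in F}w(t)p(t)L(t)$. This sum is therefore at most $4\sum_{t\in F}w(t)p(t)$, so some $t$ has $L(t)\le4$. Add this vertex and repeat until $F$ is empty. There are at least $\Phi/4$ steps. ∎

## 4. The fractional theorem

A *perfect fractional tiling* assigns numbers $x_K\ge0$ to the good $r$-sets so that $\sum_{K\ni v}x_K=w(v)$ for every $v$.

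**Theorem 7.** *For each $\kappa>0$, the following holds for all sufficiently large $r$. Suppose that a weighted digraph has $w(V)\ge2r-\kappa$ and satisfies:*

**(C)** *for every $u\in V$ and every $W\subseteq V$ with $w(W)\le2\kappa$, some good $r$-set contains $u$ and is disjoint from $W\setminus\{u\}$.*

*Then it has a perfect fractional tiling.*

The proof occupies this section. Suppose there are counterexamples with $r\to\infty$. Asymptotic notation refers to this sequence. We pass to subsequences so that the bounded quantities under discussion converge.

### 4.1. Moving to the boundary

Add at least $r\,w(V)$ new vertices, each incident only with its loop and each of mass $z$. For $z=1$ there is a perfect fractional tiling: cover each old vertex evenly using all $(r-1)$-sets of new vertices, and then cover what remains evenly by $r$-sets of new vertices.

Take the least $z$ for which a perfect fractional tiling $(x_K)$ exists. Then $z>0$, and the resulting vector $w$ lies on the boundary of the cone generated by the indicator vectors of the good $r$-sets. A supporting hyperplane gives a nonzero function $f$ on the vertices such that
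$$f(Q)\le0\ \text{ for every good $r$-set }Q,\qquad f(K)=0\ \text{ whenever }x_K>0.$$

Property (C) still holds. If the total mass now exceeds $2r$, scale $w$ and $x$ down to make it $2r$. Write the total mass as $kr$. Then $2-\kappa/r\le k\le2$, and (C) holds unless $k=2$.

Next split each positive $x_K$ into pieces of size at most $1/r$. Replace each vertex by one copy for each piece containing it, with the size of that piece as its mass. Copies inherit the arcs and the values of $f$. Two copies of one vertex form a 2-cycle, so all the properties above are preserved.

We may therefore assume that $V$ is **partitioned** into good $r$-sets, called *tiles*, and that all vertices of a tile $K$ have mass $x_K\le1/r$. The *weight* of a family $\mathcal D$ of tiles is $x(\mathcal D)=\sum_{K\in\mathcal D}x_K$. Its union $V(\mathcal D)$ has mass $r\,x(\mathcal D)$. The total weight of all tiles is $k$.

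Let $\beta$ be the least number such that the tiles with $\min_Kf\le\beta$ have total weight greater than $1$. Then $\beta\le0$. Let $\mathcal T_-$, $\mathcal T_0$ and $\mathcal T_+$ consist of the tiles with $\min_Kf$ less than, equal to, and greater than $\beta$, respectively. Put
$$a=x(\mathcal T_-)\le1,\qquad g=f-\beta,\qquad R=\{v:g(v)\ge0\},\qquad S=\{v:g(v)>0\}.$$
The tiles not contained in $R$ are those of $\mathcal T_-$. The tiles not contained in $S$ are those of $\mathcal T_-\cup\mathcal T_0$. Since $f$ takes a positive value, $S\neq\emptyset$.

### 4.2. Blocking

Given $U\subseteq V$, say that a tile $K$ *blocks* $t\in U$ if
$$|K\cap U\cap N^-(t)|+\tfrac12|(K\setminus U)\cap N^-(t)|+\tfrac12|K\cap N^+(t)|\ge1.\tag{4}$$
By (3), a tile contained in $U$ blocks every vertex of $U$ that is not free for it.

If $U\in\{R,S\}$ and $K\not\subseteq U$, then $K$ blocks every $t\in U$. Indeed, if (4) fails, then $t$ is free for $K-v$ for some $v\in K\setminus U$. But then $K-v+t$ is a good $r$-set with positive $f$-value.

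**Lemma 8.** *Let $\mathcal D$ be a family of weight $\alpha$ that includes all tiles not contained in $U$. Suppose that each $K\in\mathcal D$ blocks all of $U$ except for a set of mass at most $\zeta$. Put $A=V(\mathcal D)\cap U$. Then every $T\subseteq V\setminus V(\mathcal D)$ satisfies*
$$e(T,V(\mathcal D))\ge\alpha\big(2w(T)-r-2\zeta\big)-\big(1-\tfrac43\alpha\big)w(A).\tag{5}$$
*If moreover $\zeta=o(r)$ and $w(T)\ge(2-\alpha-o(1))r$, then:*

*(i) if $\alpha\le1$, then $e(T,V(\mathcal D))\ge(1-o(1))\,\alpha\,w(T)$;*

*(ii) if $\alpha\to1$, then $e(T)=o(r)$ and $w(A)=o(r)$.*

*Proof.* Sum (4) over $K\in\mathcal D$, with coefficient $x_Kw(t)$ for $t\in T$ and coefficient $\frac23x_Kw(t)$ for $t\in A$. This gives
$$\alpha\big(w(T)+\tfrac23w(A)-\zeta\big)\le\Big[e(A,T)+\tfrac23e(A)+\tfrac13e(A,V(\mathcal D))\Big]+\tfrac12w(V\setminus U)+\tfrac12e(T,V(\mathcal D)).$$
Each arc with tail in $A$ has total coefficient at most $1$ in the bracket, so the bracket is at most $w(A)$. Since $w(V\setminus U)=\alpha r-w(A)$, we obtain (5).

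If $\alpha\le1$, then $(1-\frac43\alpha)w(A)\le(1-\alpha)\alpha r$. So the right side of (5) is at least $\alpha(2w(T)-(2-\alpha)r-2\zeta)$, which gives (i). If $\alpha\to1$, then $w(T)=r+o(r)$, and (5) gives $w(T)-e(T)\ge r+\frac13w(A)-o(r)$. This proves (ii). ∎

**Claim 9.** $\lim a<1$ *and* $\lim x(\mathcal T_+)<1$.

*Proof.* Otherwise, for some $U\in\{R,S\}$, the family $\mathcal D$ of tiles not contained in $U$ has weight $\alpha\to1$. Let $T=V\setminus V(\mathcal D)$. By Lemma 8(ii), both $e(T)$ and $w(A)$ are $o(r)$.

Choose $K\in\mathcal D$ with probability $x_K/\alpha$. By (3), the vertices of $T$ that are not free for $K\cap U$ have expected mass at most
$$\big(w(A)+\tfrac12w(T)\big)/\alpha=r/2+o(r).$$
So for some $K$ the free vertices in $T$ have mass at least $r/3$. Since $e(T)=o(r)$, Lemma 5 gives an independent $r$-set among them. Replacing $K\setminus U$ by equally many vertices of this set gives a good $r$-set with positive $f$-value, a contradiction. ∎

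**Claim 10.** *Every $u\in S$ lies in a good $r$-subset of $R$.*

*Proof.* Suppose not. Then $T=V\setminus(V(\mathcal T_-)\cup N^+(u))$ has no independent $(r-1)$-set. Lemma 5 and Lemma 8(i) give
$$kr-ar-1\le w(T)\le(2r-4)\frac{e(T)}{w(T)}\le(2r-4)\big(1-(1-o(1))a\big).$$
Hence $(1-o(1))ar\le2r-3-kr$. It follows that $k\ne2$, so (C) holds. It also follows that $ar\le2\kappa$. Now (C), applied with $W=V(\mathcal T_-)$, gives a contradiction. ∎

### 4.3. Dead sets

Claim 10 gives $0<g(u)\le-r\beta$ for every $u\in S$. Rescale $f$ so that $-r\beta=1$. Then:

- $g(v)\le1$ for every vertex $v$;
- $g(K)=1$ for every tile $K$;
- $g(Q)\le1$ for every good $r$-set $Q$.

Also put
$$\Gamma=\sum_{u\in S}w(u)g(u)\ \ge\ \sum_Kx_Kg(K)=k.$$

Call a good set $Q\subseteq S$ *dead* if $|Q|\le r$ and $g(Q)>1$. Since $g\ge0$ on $R$, we have the following principle.

**(D)** *No good subset of $R$ with at least $r$ elements contains a dead set.*

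The *core* of a tile $K$ is $C_K=K\cap S$. If $K\in\mathcal T_-$, then $C_K$ is dead. If $K\in\mathcal T_0$, then $g(C_K)=1$ and $|C_K|<r$.

Say that $u\in S$ *improves* $K\in\mathcal T_0$ if
$$|C_K\cap N^+(u)|\le1\qquad\text{and}\qquad g(u)>g(C_K\cap N^-(u)).$$
In that case $(C_K\setminus N^-(u))+u$ is dead. If $u$ does not improve $K$, then
$$g(u)\le g(C_K\cap N^-(u))+\tfrac12g(u)\,|C_K\cap N^+(u)|.\tag{6}$$

**Claim 11.** *The tiles of $\mathcal T_0$ that no vertex improves have total weight less than $5/6$.*

*Proof.* Let these tiles have weight $\sigma$, and let $E$ be the union of their cores. Then $\sum_{u\in E}w(u)g(u)=\sigma$. Sum (6) over these tiles, with coefficient $x_Kw(u)$ for $u\in S\setminus E$ and coefficient $\frac23x_Kw(u)$ for $u\in E$.

The left side sums to $\sigma(\Gamma-\sigma/3)$. On the right, an arc $s\to t$ contributes $w(s)w(t)g(s)$ times a coefficient. This coefficient is at most $1$ if $s\in E$ (it is $\frac23+\frac13$ when also $t\in E$), and at most $\frac12$ if $s\in S\setminus E$. So the right side is at most $\sigma+(\Gamma-\sigma)/2$. Rearranging gives
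$$\big(\sigma-\tfrac12\big)\Gamma\le\tfrac12\sigma+\tfrac13\sigma^2.\tag{7}$$
If $\sigma\ge5/6$, then $\Gamma\ge2-o(1)$ gives $\sigma^2/3-3\sigma/2+1\ge-o(1)$. But this polynomial is at most $-1/54$ on $[5/6,2]$. ∎

Let $\mathcal F$ consist of $\mathcal T_-$ and the tiles of $\mathcal T_0$ that some vertex improves. For each $K\in\mathcal F$, fix a dead set $Q_K$ as follows. If $K\in\mathcal T_-$, take $Q_K=C_K$. Otherwise take $Q_K=(C_K\setminus N^-(u))+u$ for some $u$ that improves $K$.

We now distinguish two cases, according to the mass of $S$.

### 4.4. The case $w(S)=o(r)$

Here $x(\mathcal T_+)=o(1)$, so $x(\mathcal F)\ge7/6-o(1)$ by Claim 11. We first show that
$$a=o(1)\qquad\text{and}\qquad e(V,S)=o(r).\tag{8}$$

Choose $K\in\mathcal F$ with probability proportional to $x_K$. Then
$$\sum_tw(t)\,\mathbb P\big(t\in N^+(Q_K)\big)\le\mathbb E|Q_K|\le1+w(S)=o(r).$$
So there is a set $T\subseteq V\setminus(V(\mathcal T_-)\cup S)$ of mass $(2-a-o(1))r$ on which $\mathbb P(t\in N^+(Q_K))=o(1)$ uniformly. For $t\in T$, define
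$$b(t)=w\big(N^+(t)\cap V(\mathcal T_-)\big),\qquad b'(t)=w\big((N^+(t)\cap S)\setminus V(\mathcal T_-)\big),$$
and let $q(t)$ be the probability that $t$ is free for $Q_K$.

To have two out-neighbors in $Q_K$, the vertex $t$ needs two in $C_K$ if $K\in\mathcal T_-$, and at least one in $C_K$ otherwise. Therefore
$$q(t)\ge1-\tfrac37b(t)-\tfrac67b'(t)-o(1)\ge\tfrac17-o(1).$$
Since $d_T(t)\le1-b(t)-b'(t)$, it follows that
$$\frac{d_T(t)}{q(t)}\le1-\tfrac47b(t)-\tfrac17b'(t)+o(1).$$

By (D), an independent set $I\subseteq T$ always has fewer than $r$ vertices free for $Q_K$. Taking expectations gives $q(I)<r$. Let $\bar b$ and $\bar b'$ be the $w$-weighted averages of $b$ and $b'$ over $T$. Lemma 5 now yields
$$w(T)\le2r\big(1-\tfrac47\bar b-\tfrac17\bar b'+o(1)\big),$$
that is, $\frac87\bar b+\frac27\bar b'\le a+o(1)$. On the other hand, Lemma 8(i) gives $a\le\bar b+o(1)$. Hence $a$, $\bar b$ and $\bar b'$ all tend to $0$. Then $w(V\setminus T)=o(r)$, and (8) follows.

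By (8), $x(\mathcal T_0)\to2$ and $w(R)=(2-o(1))r$. Choose $K\in\mathcal T_0$ with probability proportional to $x_K$. Independently choose $u\in S$ with probability $w(u)g(u)/\Gamma$. Summing (6) shows that
$$\mathbb P(u\text{ does not improve }K)\le\frac1\Gamma+\frac1{2x(\mathcal T_0)}\le\frac34+o(1).$$
Also, using $g\le1$ and (8),
$$\mathbb E\,w\big(N(C_K+u)\big)\le\Big(\frac1{x(\mathcal T_0)}+\frac1\Gamma\Big)\big(e(S,V)+e(V,S)\big)=o(r).$$
Thus some dead set $Q$ has $w(N(Q))=o(r)$. Lemma 6, applied with $F=R\setminus N(Q)$, extends $Q$ by $(3/2-o(1))r$ vertices of $R$. This contradicts (D).

### 4.5. The case $\lim w(S)/r>0$

Call $K\in\mathcal T_0$ *loose* if the vertices of $R$ that are free for $K$ have mass greater than $5\sqrt r$. Let $\mathcal L$ be the family of loose tiles. Define
$$X=V(\mathcal T_+),\qquad Y=V(\mathcal L)\cap S,\qquad Z=V(\mathcal L)\setminus S,$$
$$\lambda=\lim x(\mathcal L),\qquad\rho=\lim x(\mathcal T_+),\qquad y=\lim w(Y)/r.$$
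Then $y\le\lambda$, and $\rho<1$ by Claim 9. We derive incompatible upper and lower bounds on $e(X\cup Y\cup Z)$.

**The upper bound.** Lemma 8 applies with $U=R$ and $\zeta=5\sqrt r$ to the family $\mathcal D=\mathcal T_-\cup(\mathcal T_0\setminus\mathcal L)$. It also applies to every subfamily of $\mathcal D$ containing $\mathcal T_-$.

Suppose that $\lim x(\mathcal D)\ge1$. Since each tile has weight at most $1/r$, some such subfamily has weight tending to $1$. By Lemma 8(ii), its union meets $R$ in mass $o(r)$. But its tiles from $\mathcal T_0$ lie in $R$ and have mass $(1-a+o(1))r$. This contradicts Claim 9.

Hence $\lim x(\mathcal D)<1$, which means that $\lambda+\rho>1$. Lemma 8(i), applied to $\mathcal D$, gives
$$e(X\cup Y\cup Z)\le(\lambda+\rho)(\lambda+\rho-1)r+o(r).\tag{9}$$

**Arcs inside $X\cup Y$.** We claim that if $K$ is loose and $u\in S$ is free for $C_K$, then
$$w(N(u))>\sqrt r\qquad\text{or}\qquad|K\cap N(u)|>\sqrt r.\tag{10}$$
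Suppose not. The set $Q=(C_K+u)\cup(K\setminus N(u))$ is good and has at least $r-\sqrt r$ elements. The vertices of $R\setminus N(u)$ that are free for $K$ are also free for $Q$, and they have mass at least $4\sqrt r$. By Lemma 5 they contain an independent set of size at least $2\sqrt r$. Adding this set to $Q$ contradicts (D), because $C_K+u$ is dead. This proves the claim.

We have $\sum_uw(u)w(N(u))\le4r$. So, by Markov's inequality, the sum of $x_Kw(u)$ over all pairs $(K,u)$ satisfying (10) is $O(\sqrt r)$. For all other pairs with $K\in\mathcal L$ and $u\in S$, inequality (3) holds for $C_K$ and $u$. Summing it gives
$$\lambda\,w(P)\le e(Y,P)+\tfrac12e(P,Y)+o(r)\qquad\text{for every }P\subseteq S.$$

Taking $P=S$, and using $\lim w(S)/r>0$, we get $\lambda\le3/2$. Taking $P=Y$ and $P=X$, we get
$$e(Y)\ge\tfrac23\lambda yr-o(r),\qquad2e(Y,X)+e(X,Y)\ge2\lambda\rho r-o(r).$$
Since $e(Y,X)\le w(Y)-e(Y)$, it follows that
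$$e(X\cup Y)\ge e(Y)+2\lambda\rho r-e(Y,X)-o(r)\ge\Big(2\lambda\rho+\big(\tfrac43\lambda-1\big)y\Big)r-o(r).\tag{11}$$

**Arcs meeting $Z$.** Put $\gamma=\max\{0,\lambda-5/6\}$. By Claim 11, $\mathcal L\cap\mathcal F$ has weight at least $\gamma-o(1)$.

Let $K\in\mathcal L\cap\mathcal F$. By (D) and Lemma 5, the vertices of $Z$ that are free for $Q_K$ have mass at most $\sqrt{2r\,e(Z)}$. Every other vertex of $Z$ lies in $N(C_K)$ or is an out-neighbor of the improving vertex. Hence
$$w(Z\cap N(C_K))\ge w(Z)-1-\sqrt{2r\,e(Z)}.$$
Summing over such tiles of total weight $\gamma+o(1)$, we obtain
$$\begin{aligned}e(Z)+e(Y,Z)+e(Z,Y)&\ge e(Z)+\gamma\Big(w(Z)-\sqrt{2r\,e(Z)}\Big)-o(r)\\&\ge\Big(\gamma(\lambda-y)-\tfrac12\gamma^2\Big)r-o(r).\end{aligned}\tag{12}$$

**The contradiction.** Inequalities (11) and (12) count disjoint sets of arcs inside $X\cup Y\cup Z$. Comparing their sum with (9) gives
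$$\rho(1-\rho)+\lambda(1-\lambda)+\big(\tfrac43\lambda-1-\gamma\big)y+\gamma\lambda-\tfrac12\gamma^2\le0.\tag{13}$$

If $\lambda\le5/6$, then $\gamma=0$ and $(\frac43\lambda-1)y\ge(\lambda-1)\lambda$. So the left side of (13) is at least $\rho(1-\rho)$. This is positive, since $1/6<\rho<1$.

If $5/6<\lambda\le3/2$, the coefficient of $y$ is $\lambda/3-1/6>0$. So the left side of (13) is at least
$$\lambda-\frac{\lambda^2}2-\frac{25}{72}\ge\frac38-\frac{25}{72}>0.$$

Both cases contradict (13). This proves Theorem 7. ∎

## 5. From fractional to perfect tilings

From now on $r$ is fixed and $n\to\infty$. We use two known results on $r$-uniform hypergraphs $H$. A *connector* for vertices $u,v$ is a set $Y$ avoiding $u$ and $v$ such that both $H[Y+u]$ and $H[Y+v]$ have perfect matchings.

**Absorbing lemma** (Lo and Markström [8, Lemma 1.1]). *For all $r,s$ and all small $\eta>0$ there is $\phi>0$ such that the following holds for large $n$. Suppose that $H$ has $n$ vertices and every pair has at least $\eta n^{sr-1}$ connectors of size $sr-1$. Then there is a set $A$ with $|A|\le\eta n$ such that $H[A\cup X]$ has a perfect matching whenever $X\cap A=\emptyset$, $|X|\le\phi n$ and $r$ divides $|X|$.*

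**Rounding theorem** (Kahn [5]). *For all $r$ and $\varepsilon>0$ there is $\xi>0$ with the following property. Suppose that $H$ has a fractional matching of total weight $t$ in which the edges through any two vertices have total weight at most $\xi$. Then $H$ has a matching of size at least $(1-\varepsilon)t$.*

### 5.1. The conflict digraph

The following digraph is the complement of the one used in [3]. Let $G$ be an $n$-vertex edge-colored graph. A color is *rare* at $v$ if it appears on at least one and at most $\sqrt n$ edges at $v$. At each vertex, *select* one edge of each rare color.

The *conflict digraph* $B$ on $V(G)$ has the arc $v\to t$ unless $vt$ is an edge selected at $v$. At most $\sqrt n$ of the colors at $v$ are not rare, so
$$|N^+(v)|\le n-d^c(v)+\sqrt n.\tag{14}$$

**Lemma 12.** *Each vertex $u$ lies in $O(n^{r-3/2})$ good $r$-sets of $B$ that are not rainbow cliques of $G$.*

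*Proof.* In a good set, every pair is an edge selected at one or both of its ends. Suppose that two of these edges have the same color.

If they are disjoint, one of them avoids $u$. Call it $st$, where it is selected at $s$. Then $t$ is determined by $s$ and the other edge.

If they are $vs$ and $vt$, then at least one of them is selected at $v$, so their color is rare at $v$. We may assume $t\ne u$. Given $v$ and $s$, there are at most $\sqrt n$ choices for $t$.

In both cases the count is $O(n^{r-2}\sqrt n)$. ∎

### 5.2. Two sufficient conditions

**Proposition 13.** *Let $r$ be sufficiently large, and let $n$ be large in terms of $r$. Let $V'\subseteq V(G)$ have size $n'\ge n/2$ divisible by $r$. Suppose that $B[V']$ satisfies one of the following.*

*(a) All out-degrees are at most $n'/(2r-44)$, and all in-degrees are at most $0.8n'$.*

*(b) All out-degrees are at most $n'/(2r-4)$, and at least $20n'/r^2$ vertices have in-degree at least $0.75n'$.*

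*Then $G[V']$ has a perfect rainbow $K_r$-tiling.*

*Proof.* Let $H$ be the hypergraph of rainbow copies of $K_r$ in $G[V']$. We pass to random subsets, a standard device (compare [1, 6]). Call an $m$-set $M\subseteq V'$ *typical* if all its good $r$-subsets are edges of $H$, and $B[M]$ satisfies the appropriate one of the following conditions.

(a′) All out-degrees are at most $m/(2r-45)$, and all in-degrees are at most $0.9m$.

(b′) All out-degrees are at most $m/(2r-5)$, and at least $19m/r^2$ vertices have in-degree at least $0.7m$.

Given $\varepsilon>0$, take $m$ large in terms of $r$ and $\varepsilon$, and then take $n$ large. By hypergeometric tail bounds and Lemma 12, a random $m$-set is typical with probability at least $1-\varepsilon$. This remains true if we condition on it containing two prescribed vertices. It also remains true if we first delete at most $\eta n'$ vertices, where $\eta$ is small in terms of $r$ alone.

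**Typical sets have fractional tilings.** Let $M$ be typical. In case (a′), give each vertex mass $(2r-45)/m$ and put $\kappa=45$. In case (b′), give each vertex mass $(2r-5)/m$ and put $\kappa=11$. Either way, $B[M]$ is a weighted digraph of mass at least $2r-\kappa$. We claim:

**(C′)** *For every $u\in M$ and every $W\subseteq M$ with $w(W)\le2\kappa$, some good $(r+1)$-subset of $M$ contains $u$ and is disjoint from $W\setminus\{u\}$.*

In case (a′), apply Lemma 6 to $Q=\{u\}$ and $F=M\setminus(N^+(u)\cup W)$. Here $w(F)\ge2r-136$ and $w(F_0)\ge r/5-96$. So we can add $\frac12w(F)+\frac14w(F_0)\ge r$ vertices.

In case (b′), choose a set $P$ of vertices of in-degree at least $0.7m$ with $37/r\le w(P)\le1$. Let $T=M\setminus(N^+(u)\cup W\cup P)$. Then $w(T)\ge2r-29$ and
$$e(T,P)\ge\tfrac{37}r\big(0.7(2r-5)-24\big)\ge37.$$
So $e(T)\le w(T)-37$, and hence $w(T)^2/e(T)\ge w(T)+37>2r$. Lemma 5 gives an independent $r$-set in $T$, which we add to $u$.

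This proves (C′). By Theorem 7, $H[M]$ has a perfect fractional matching.

**Typical sets contain connectors.** Let $u,v$ be distinct vertices of a typical set $M$. Call $t\in M$ *light* if $w(N^-(t))\le r/10$. The other vertices have mass at most $20$. Since $m$ is large, any $2r+2$ vertices have mass at most $1$.

Two applications of (C′) therefore give disjoint good $(r+1)$-sets $Q_u\ni u$ and $Q_v\ni v$, all of whose vertices other than $u,v$ are light. Choose $s\in Q_u-u$ and $t\in Q_v-v$. The set $M\setminus(Q_u\cup Q_v\cup N(s)\cup N(t))$ has mass at least $1.7r$. By Lemma 6 with $Q=\emptyset$, it contains a good $(r-1)$-set $L$.

Let $Y=(Q_u-u)\cup L\cup(Q_v-v)$. Then $Y+u$ is partitioned into the good $r$-sets
$$Q_u-s,\qquad L+s,\qquad Q_v-v,$$
and $Y+v$ has the symmetric partition. So $Y$ is a connector of size $3r-1$.

**Absorbing and rounding.** Fix $m$ for $\varepsilon=1/2$. At least half of the $m$-sets through any given pair contain a connector for that pair. By double counting, every pair has $\Omega(n^{3r-1})$ connectors. Apply the absorbing lemma with $\eta$ small in terms of $r$, obtaining $A$ and $\phi$. Let $n''=n'-|A|$.

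Now take $\varepsilon=\phi/2$ and a correspondingly larger constant $m$. Add up the perfect fractional matchings of all typical $m$-subsets of $V'\setminus A$, and divide by $\binom{n''-1}{m-1}$. The result is a fractional matching of total weight at least $(1-\varepsilon)n''/r$. The weight through any pair is at most $(m-1)/(n''-1)$.

The rounding theorem gives a matching that covers all but at most $2\varepsilon n''\le\phi n'$ vertices of $V'\setminus A$. The number of uncovered vertices is divisible by $r$, so $A$ absorbs them. ∎

## 6. Proof of Theorem 1

Let $d=n-\delta^c(G)$, so that (2) holds. By (14), all out-degrees of $B$ are at most $n/(2r-4)$.

Call a vertex *heavy* if its in-degree in $B$ is at least $0.75n$. If there are at least $20n/r^2$ heavy vertices, Proposition 13(b) finishes the proof. So assume there are fewer.

We cover the heavy vertices one at a time by disjoint rainbow cliques. Although (2) may have almost no slack, deleting a heavy vertex creates enough slack to pay for its whole clique.

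Suppose we have chosen $i\ge0$ disjoint rainbow copies of $K_r$, each containing a heavy vertex. Let $W$ be their union, so that $|W|=ir\le20n/r$. Let $u\notin W$ be heavy. In $G'=G-W$, the vertex $u$ is joined by edges of distinct colors to a set $T$ with
$$|T|\ge n-d-ir\ge0.9n.$$

Consider the colors that disappear at a vertex $t\in T$ when $W$ is deleted. A rare color can disappear only if its selected edge ends in $W\setminus N^+(t)$. At most $|W|/\sqrt n$ other colors disappear. Hence
$$|V(G')|-d^c_{G'}(t)\le d-|W\cap N^+(t)|+\frac{ir}{\sqrt n}.$$

Each heavy vertex has at least $0.65n$ in-neighbors in $T$, and $W$ contains at least $i$ heavy vertices. So the average $\bar d$ of the left side over $t\in T$ is at most $d-0.6i$. By (2), for $r\ge12$,
$$(r-2)(2\bar d-1)<n-d-1.2(r-2)i\le n-d-ir\le|T|.$$
By Lemma 4, $u$ lies in a rainbow $K_r$ of $G'$, and the process continues.

When all heavy vertices are covered, the set $V'$ of remaining vertices has size $n'\ge(1-20/r)n$, and $r\mid n'$. In $B[V']$, all out-degrees are at most $n/(2r-4)\le n'/(2r-44)$, and all in-degrees are at most $0.75n\le0.8n'$. Proposition 13(a) completes the tiling. ∎

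## 7. Proof of Theorem 3

We first show that, for every $r\ge3$, a weighted digraph of mass at least $5r$ has a perfect fractional tiling. Suppose not, and carry out the construction of Section 4.1, this time scaling to $k=5$. We will use inequalities (5) and (7), whose derivations are exact and valid for every $r$ and $k$.

Since $a\le1$, we have $w(R)\ge4r$. By Lemma 5, $R\setminus N^+(u)$ contains an independent $(r-1)$-set for every $u$. So the conclusion of Claim 10 holds, and the definitions of Section 4.3 apply.

Let $\alpha=x(\mathcal T_-\cup\mathcal T_0)>1$. Inequality (5), with $U=S$ and $T=V(\mathcal T_+)$, gives
$$(2\alpha-1)w(T)+\big(\tfrac43\alpha-1\big)w(A)\le\alpha r.$$
Thus $w(T)\le r$. It follows that $\alpha\ge4$, and then that $w(A)\le r$. Since $\Gamma\ge5$, inequality (7) fails for $1\le\sigma\le5$. Hence $x(\mathcal F)\ge3$.

Choose $K\in\mathcal F$ with probability proportional to $x_K$. The vertices of $R$ that are free for $Q_K$ have expected mass at least
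$$w(R)-1-\frac{w(A)+w(R)}3\ge\frac73r-1\ge2r.$$
So for some $K$ they contain an independent $r$-set, by Lemma 5. This contradicts (D), and proves the fractional statement.

Now let $G$ be as in Theorem 3. Lo and Williams [9, Proposition 4.2] proved that $\delta^c(G)\ge(1-\frac1{2r-2}+\varepsilon)n$ gives every pair of vertices $\Omega(n^{r-1})$ connectors of size $r-1$. So the absorbing lemma supplies an absorbing set $A$, which we take of size at most $\varepsilon n/2$.

By (14) and Lemma 12, for large $m$ almost all $m$-sets outside $A$ have two properties: all out-degrees in $B$ restricted to the set are at most $m/(5r)$, and all good $r$-subsets are rainbow cliques. By the fractional statement, each such set has a perfect fractional matching of rainbow cliques. The rounding and absorbing step of Proposition 13 now completes the proof. ∎
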